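# The Fuller index and periodic orbits of Hamiltonians separating two Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y.-J. Lee proved, under a condition on Reidemeister torsion, that if a Hamiltonian on $T^*Y$ separates the zero section from the graph of a nowhere vanishing closed 1-form, then *some* multiple of it below an explicit threshold has a non-contractible periodic orbit. We prove that *every* multiple above the threshold has at least four such orbits in a prescribed free homotopy class. This answers a question of Lee. We remove the orientability and primitivity assumptions, allow the two Lagrangians to be deformed independently, and replace separation by a weaker twist condition on the time-one map. For $\dim Y\ge 6$ we prove a converse, which determines exactly the classes in which separation forces an orbit of an autonomous Hamiltonian.

## 1. Introduction

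Let $Y$ be a closed connected $n$-manifold, not necessarily orientable, with a nowhere vanishing closed 1-form $\theta$. Let $\mathcal H$ be the space of smooth $H:S^1\times T^*Y\to\mathbb R$ for which all the $dH_t$ are supported in one compact set. Hamilton's equations are $\dot q=\partial_pH$, $\dot p=-\partial_qH$, and the action of a trajectory is $\int(p\,dq-H_t\,dt)$. We count 1-periodic orbits as fixed points of the time-one map.

For disjoint closed Lagrangians $L_0,L_1$ put
$$\mu(H)=\int_0^1\Big(\min_{L_1}H_t-\max_{L_0}H_t\Big)\,dt .$$
The *standard pair* consists of the zero section $L_0$ and the graph $L_1$ of $\theta$.

### 1.1 Previous results

Extending work of Gatien and Lalonde [GL], Lee proved the following.

**Theorem** ([Le, Theorem A]). *Take the standard pair, with $Y$ oriented. Let $b\in H_1(Y;\mathbb Z)$ be primitive with $m=\theta(b)>0$. Suppose that $b$ has nonzero coefficient in the logarithm of the Reidemeister torsion of $Y$, expanded in the direction $\theta$. If $H\in\mathcal H$ and $\mu(H)>0$, then for some $\lambda\in(0,m/\mu(H)]$ the Hamiltonian $\lambda H$ has a 1-periodic orbit in the class $b$.*

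In [Le, §2.4], Lee asks whether orbits exist for all $\lambda\ge m/\mu(H)$, and raises the problem of removing orientability and primitivity.

To my knowledge, this has remained the most general result in higher dimensions that puts no restriction on the support of $H$. The closest other results are these.

- Biran–Polterovich–Salamon [BPS], Weber [We] and Gong–Xue [GX] find orbits in every nontrivial free homotopy class, but with thresholds that depend on the support of $H$.
- Xue [Xu] treats $T^*\mathbb T^n$ for Hamiltonians supported in a cone, and notes that on tori of dimension at least two some restriction is necessary.
- Ishiguro [Is] treats two homotopic circles on a surface. Above the sharp threshold he finds two orbits if the surface is not a torus, and four if they are nondegenerate.
- Polterovich [Po] obtains invariant measures from separation, and asks when one can obtain closed orbits.

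### 1.2 The index of a free homotopy class

Call a vector field $v$ on $Y$ *admissible* if $\theta(v)=1$, and denote its flow by $\varphi^t$. Let $\alpha$ be a free homotopy class with $m=\theta(\alpha)>0$. Every closed orbit of $v$ in $\alpha$ has period $m$. Closed orbits may be multiply covered unless they are called simple.

Let $\mathcal P$ be the manifold of paths in $Y$ modulo homotopy with fixed endpoints. It is a covering space of $Y\times Y$. The loops in $\alpha$ form a closed submanifold $Y_\alpha\subset\mathcal P$. It is the covering of $Y$ associated with the centralizer of $\alpha$.

By the Kupka–Smale theorem, we can choose an admissible $v$ whose closed orbits are nondegenerate. For a simple closed orbit $\gamma$ with linearized return map $P_\gamma$, put $\operatorname{sg}(\gamma^r)=\operatorname{sign}\det(1-P_\gamma^r)$. If $\gamma^r\in\alpha$, moving the base point of $\gamma^r$ once around $\gamma$ gives a loop $\hat\gamma$ in $Y_\alpha$. Define
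$$\zeta(\alpha)=\sum_{\gamma^r\in\alpha}\operatorname{sg}(\gamma^r)\,[\hat\gamma]\in H_1(Y_\alpha;\mathbb Z),\qquad i(\alpha)=\sum_{\gamma^r\in\alpha}\frac{\operatorname{sg}(\gamma^r)}{r}.$$
Both sums are finite. The number $i(\alpha)$ is the Fuller index [Fu]. Homological refinements such as $\zeta(\alpha)$ are also classical [Fu, GN]. Since $\theta(\zeta(\alpha))=m\,i(\alpha)$, a nonzero Fuller index implies $\zeta(\alpha)\neq0$. Neither invariant depends on $v$; see the end of §4.

The Milnor–Fried formula [Fr, Hu] says that the logarithm of the torsion of $Y$ is $\pm\sum_{\theta(\alpha)>0} i(\alpha)[\alpha]$, where $[\alpha]$ is the homology class of $\alpha$. Lee's torsion hypothesis therefore reads
$$\sum_{[\alpha]=b}i(\alpha)\ne0. \tag{1}$$

### 1.3 New results

Let $\mathbb K$ be $\mathbb Z$ or a field. Let $\ell_\pm(H;L)$ be the Lagrangian spectral invariants over $\mathbb K$, recalled in §2.

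**Theorem 1.** *Let $L_0$ be the zero section. Let $L_1$ be disjoint from $L_0$ and Hamiltonian isotopic to the graph of $\theta$. Suppose that $m=\theta(\alpha)>0$ and that $\zeta(\alpha)$ is nonzero in $H_1(Y_\alpha;\mathbb K)$. If $H\in\mathcal H$ satisfies*
$$\ell_-(H;L_1)-\ell_+(H;L_0)>m, \tag{2}$$
*then $H$ has at least four 1-periodic orbits in $\alpha$. More precisely, if $m-\ell_-(H;L_1)<a<-\ell_+(H;L_0)$, there are two with action greater than $a$ and two with action less than $a$.*

No nondegeneracy is assumed. The left side of (2) depends only on the time-one map of $H$, and it is at least $\mu(H)$.

**Corollary 2.** *Let $L_0,L_1$ be disjoint, and separately Hamiltonian isotopic to the zero section and to the graph of $\theta$. Suppose that $m=\theta(\alpha)>0$, $\zeta(\alpha)\ne0$ and $\mu(H)>0$. Then $\lambda H$ has at least four 1-periodic orbits in $\alpha$ for every $\lambda>m/\mu(H)$, and at least one for $\lambda=m/\mu(H)$.*

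By (1), this contains Lee's theorem and answers her questions about it.

For the converse, take the standard pair. Let $\mathsf c(\alpha)\in[0,\infty]$ be the infimum of the numbers $\mu_0>0$ such that every $H\in\mathcal H$ with $\mu(H)\ge\mu_0$ has a 1-periodic orbit in $\alpha$. Define $\mathsf c^{\rm aut}(\alpha)$ in the same way using autonomous Hamiltonians. A class $\beta$ is a *root* of $\alpha$ if $\beta^r=\alpha$ for some $r\ge1$.

**Theorem 3.** *Let $m=\theta(\alpha)>0$.*

*(a) We have $m\le\mathsf c^{\rm aut}(\alpha)\le\mathsf c(\alpha)$, with equality throughout if $\zeta(\alpha)\ne0$.*

*(b) If some root of $\alpha$ has nonzero Fuller index, then $\mathsf c^{\rm aut}(\alpha)=m$. If none does and $n\ge6$, then $\mathsf c^{\rm aut}(\alpha)=\mathsf c(\alpha)=\infty$.*

*(c) Let $n\ge6$ and let $b$ be primitive with $\theta(b)>0$. The conclusion of Lee's theorem holds for all $H$ with $\mu(H)>0$ if and only if some summand in (1) is nonzero.*

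For $n\ge6$ this computes $\mathsf c^{\rm aut}(\alpha)$ for every $\alpha$ with $\theta(\alpha)>0$. It also computes $\mathsf c(\alpha)$ whenever $\alpha$ is not a proper power. We do not determine $\mathsf c(\alpha)$ for all proper powers.

The proof of Theorem 1 is finite-dimensional. We realize $\zeta(\alpha)$ as a linking invariant of the constant paths with the loops in $\alpha$, and multiply the corresponding cohomology class by the Thom class of a generating function.

## 2. Generating functions

### 2.1 Min-max values

For a function $G$, write $G^a=\{G<a\}$. Let $o$ denote the orientation local system of $Y$ and its pullbacks. On spaces of paths it is pulled back by the initial point.

A function $G$ on a vector bundle $V\to Y$ is *quadratic at infinity* if it differs from a fibrewise nondegenerate quadratic form by a bounded function with bounded fibre derivative. Suppose that the negative bundle of the form is orientable of rank $r$. For $b\ll0$, the pair $(V,G^b)$ is equivalent to the disc and sphere bundles of the negative bundle. It thus has a Thom class in $H^r(V,G^b;\mathbb K)$ and a fundamental class in $H_{n+r}(V,G^b;\mathbb K\otimes o)$. Following Viterbo [Vi], put
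$$c_-(G)=\sup\{a:\text{the Thom class comes from }H^r(V,G^a)\},$$
$$c_+(G)=\inf\{a:\text{the fundamental class vanishes in }H_{n+r}(V,G^a)\}.$$
These are critical values of $G$. For a fixed quadratic form they are monotone in $G$.

We use two standard facts about a Lagrangian that is Hamiltonian isotopic to the zero section.

- It has a generating function $S:Y\times\mathbb R^k\to\mathbb R$ equal to $Q(\xi)=|\xi_+|^2-|\xi_-|^2$ outside a compact set [LS, Si, Th].
- Its generating functions quadratic at infinity are unique up to stabilization, fibre-preserving diffeomorphism and an additive constant [Vi, Th].

### 2.2 Broken geodesics

We use the construction of Chaperon and Laudenbach–Sikorav [LS]. Fix a metric on $Y$ and a number $\rho>0$ less than its injectivity radius. Let $\kappa$ be a radial diffeomorphism from $TY$ onto the open $\rho$-disc bundle, with bounded fibre derivative and equal to the identity near zero. For $\operatorname{dist}(q,q')<\rho$, define $w(q,q')\in T_qY$ by $q'=\exp_q\kappa(w)$.

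**Lemma 4.** *For large $N$ and $0\le i<N$, there are functions $h_i$ on $T^*Y$ with compactly supported differential and with $h_i=N^{-1}H_{i/N}+O(N^{-2})$ in $C^1$, for which*
$$G_i(q,q',p)=\langle p,w(q,q')\rangle-h_i(q,p)$$
*has the following properties. Solutions of $\partial_pG_i=0$ correspond bijectively to trajectories of $H$ on $[i/N,(i+1)/N]$. At the solution corresponding to a trajectory from $(q,\eta)$ to $(q',\eta')$, the value of $G_i$ is the action, and $dG_i=\eta'dq'-\eta\,dq$.*

*Proof.* Write $e(q,w)=\exp_q\kappa(w)$. For such a trajectory, with action $\mathcal A$, put $w=w(q,q')$ and $p=\eta'\circ\partial_we$. The map $(q,\eta)\mapsto(q,p)$ is $C^1$-close to the identity and equals it outside a compact set, so it is a diffeomorphism. Define $h_i(q,p)=\langle p,w\rangle-\mathcal A$.

From $d\mathcal A=\eta'dq'-\eta\,dq$ we obtain, in local coordinates,
$$dh_i=w\,dp-(\eta'\partial_qe-\eta)\,dq.$$
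This gives the assertions about $G_i$. The expansion of $h_i$ follows by Taylor expansion in the length of the time interval. ∎

Take $N$ large and even, and put $\nu=nN$. Let $\mathcal E$ be the space of tuples $(q_0,\dots,q_N;p_0,\dots,p_{N-1})$ with $\operatorname{dist}(q_i,q_{i+1})<\rho$ and $p_i\in T^*_{q_i}Y$. With $w_i=w(q_i,q_{i+1})$, define
$$F=\sum_i\langle p_i,w_i\rangle-\sum_ih_i(q_i,p_i).$$

Parallel transport of the $w_i$ and $p_i$ to $q_0$ along the broken geodesic identifies $\mathcal E$ with the vector bundle $(TY\oplus T^*Y)^{\oplus N}$. The vertices and the transport maps depend smoothly on the transported vectors $\kappa(w_i)$, which lie in a compact disc bundle. Hence $F$ is quadratic at infinity. Its negative bundle $(T^*Y)^{\oplus N}$ is orientable of rank $\nu$.

Let $S$ generate the fibrewise translate $L_1-\theta$. Put
$$X=Y\times\mathbb R^k,\qquad d=n+k,\qquad \Theta=\theta+dS.$$
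Zeros of $\Theta$ correspond to points of $L_0\cap L_1$, so $\Theta$ has none. On $\mathcal B=\mathcal P\times\mathbb R^k\times\mathbb R^k$, the space of homotopy classes of paths in $X$, define
$$D(c,\xi,\xi')=\int_c\theta+S(c(1),\xi')-S(c(0),\xi).$$
This is the integral of $\Theta$ along the path.

Let $M=\mathcal E\times\mathbb R^k\times\mathbb R^k$. Taking the class of the broken geodesic defines submersions $\mathcal E\to\mathcal P$ and $M\to\mathcal B$, both denoted by $\pi$. The function
$$F_1=F-D\circ\pi$$
on $M$ is quadratic at infinity. Its quadratic form is $\sum\langle p_i,w_i\rangle+Q(\xi)-Q(\xi')$, of index $\nu+k$.

By Lemma 4, the critical points of $F$ are the time-one trajectories from $L_0$ to $L_0$, and those of $F_1$ are the ones from $L_1$ to $L_1$. The spectral invariants are
$$\ell_+(H;L_0)=-c_-(F),\qquad \ell_-(H;L_1)=-c_+(F_1).$$

Let $\phi$ be the time-one map of $H$. The function $-F$ generates $\phi^{-1}(L_0)$, and $F_1$ is the fibrewise difference of generating functions of $L_1-\theta$ and $\phi^{-1}(L_1)-\theta$. The additive constants are fixed by the action. By uniqueness, the invariants do not depend on $N$ or the other choices. Changing $H$ while keeping $\phi$ fixed shifts both invariants by the same constant.

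**Lemma 5.** $\ell_-(H;L_1)\ge\int_0^1\min_{L_1}H_t\,dt$ *and* $\ell_+(H;L_0)\le\int_0^1\max_{L_0}H_t\,dt$.

*Proof.* Given $\varepsilon>0$, choose $K\in\mathcal H$ with $K\le H-\varepsilon$ such that, near $L_1$, the function $K_t$ equals a constant $k_t\ge\min_{L_1}H_t-3\varepsilon$. All trajectories of $K$ starting on $L_1$ are constant, so the only critical value of $F_1^K$ is $-\int k_t\,dt$.

For large $N$, Lemma 4 gives $h_i^K\le h_i^H$. Hence $c_+(F_1^H)\le c_+(F_1^K)=-\int k_t\,dt$, and the first inequality follows. The second is proved in the same way with $K\ge H+\varepsilon$. ∎

## 3. Closed polygons

Let $E=\pi^{-1}(Y_\alpha)\subset\mathcal E$ and $f=F|_E$. The manifold $E$ is a vector bundle over the space $\Omega$ of closed polygons in $\alpha$ with sides shorter than $\rho$. By Lemma 4, the critical points of $f$ correspond bijectively to the 1-periodic orbits of $H$ in $\alpha$, and the critical values are their actions.

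**Lemma 6.** *Let $a$ be a regular value of $f$ and let $J$ be a $\mathbb K$-module. Suppose that $y\smile\chi\ne0$ for some $y\in H^*(E,f^a;\mathbb K)$ and $\chi\in H^1(E;J)$. Then $f$ has at least two critical points above $a$ and at least two below $a$.*

*Proof.* Write $w=(w_i)$ and $p=(p_i)$. Since $\theta(\alpha)>0$, the norm $|w|$ is bounded away from zero on $\Omega$. The set $\{|w|\le1\}\subset\Omega$ is compact. Choose a compactly supported $\sigma:\Omega\to[0,1]$ equal to $1$ on it. Using the Levi-Civita connection, define
$$Z=\sigma\nabla_qf+\nabla_pf .$$
Along a trajectory of $Z$, the polygon stays in a compact set and $|p|$ grows at most linearly. So $Z$ is complete.

We claim that any sequence along which
$$df(Z)=\sigma|\nabla_qf|^2+|\nabla_pf|^2\longrightarrow0$$
has a subsequence converging to a critical point. First, $w_i-\partial_ph_i\to0$. Since $\sum_i|\partial_ph_i|^2=O(1/N)$, we eventually have $|w|\le1$ and $\sigma=1$. Therefore
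$$\nabla_{q_i}f=(\partial_{q_i}w_{i-1})^*p_{i-1}+(\nabla_{q_i}w_i)^*p_i-\nabla_qh_i\longrightarrow0 ,$$
with indices modulo $N$. The maps $\partial_{q_i}w_{i-1}$ are uniformly invertible on $\{|w|\le1\}$, so $|p_{i-1}|\le C(1+|p_i|)$ for all $i$. If $p$ were unbounded, all the $|p_i|$ would tend to infinity along a subsequence. Then $dh_i=0$ eventually, so $w\to0$, which is impossible. This proves the claim.

Thus the critical set is compact and the usual deformation lemmas hold for $-Z$. Choose $b<a<b'$ with all critical values in $(b,b')$. Then $f^{b'}\subset E$ is a homotopy equivalence.

We also have $H^*(E,f^b)=0$. Indeed, $f-\langle p,w\rangle$ is bounded, so
$$f^{b-2C}\subset\{\langle p,w\rangle<b-C\}\subset f^b$$
for large $C$. The composite inclusion is a homotopy equivalence. The middle set is a bundle of half-spaces over $\Omega$, so its inclusion in $E$ is a homotopy equivalence. The vanishing follows.

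We obtain isomorphisms
$$H^{*-1}(f^a,f^b)\cong H^*(E,f^a)\cong H^*(f^{b'},f^a)$$
that commute with multiplication by $\chi$. So $\chi$ acts nontrivially on both outer groups.

Now apply the Lusternik–Schnirelmann argument. Suppose that there is at most one critical point between two regular values $s<s'$. By the deformation lemma, $f^{s'}$ is the union of two open sets: one contains $f^s$ and flows into it, and the other flows into a ball. Every class in $H^*(f^{s'},f^s)$ lifts to a class relative to the first set, and $\chi$ vanishes on the second. Hence $\chi$ acts trivially on $H^*(f^{s'},f^s)$. Applying this to $(b,a)$ and to $(a,b')$ proves the lemma. ∎

## 4. A linking class

Put
$$X_\alpha=\{(c,\xi,\xi):c\in Y_\alpha\},\qquad \mathcal B'=\mathcal B\setminus X_\alpha,\qquad \mathcal B^+=\{D>m\}.$$
Since $D=m$ on $X_\alpha$, we have $\mathcal B^+\subset\mathcal B'$. The submanifold $X_\alpha$ lies over the diagonal of $X\times X$. Its normal bundle is therefore the pullback of $TX$, of rank $d$ and with orientation system $o$.

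Let $J=H_1(Y_\alpha;\mathbb K)$. Let $\chi\in H^1(Y_\alpha;J)=H^1(X_\alpha;J)$ be the tautological class, which sends a loop to its homology class. Let
$$\omega\in H^{d+1}(\mathcal B,\mathcal B';J\otimes o)$$
be the image of $\chi$ under the Thom isomorphism.

In the product metric on $X$, the norm $|\Theta|$ is bounded away from zero, so the vector field $\Theta^\sharp/|\Theta|^2$ is complete. Moving the endpoint of a path by its flow increases $D$ at unit speed. Hence $\mathcal B\cong D^{-1}(0)\times\mathbb R$ and $H^*(\mathcal B,\mathcal B^+)=0$ with any local coefficients. By the exact sequence of the triple, there is a unique class
$$\varpi\in H^d(\mathcal B',\mathcal B^+;J\otimes o)\qquad\text{with}\qquad\delta\varpi=\omega .$$

Let $T(\xi_+,\xi_-)=(2\xi_+,\xi_-/2)$, so that $Q(T\xi)-Q(\xi)\ge\frac34|\xi|^2$. Put $X_R=Y\times\{|\xi|\le R\}$. For large $R$ we have a map of pairs
$$\iota_0:(X_R,\partial X_R)\to(\mathcal B',\mathcal B^+),\qquad \iota_0(q,\xi)=(\text{constant path at }q,\ \xi,\ T\xi).$$

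**Lemma 7.** $\langle\varpi,\iota_{0*}[X_R]\rangle=\pm\zeta(\alpha)$ *in* $J$.

*Proof.* Take an admissible $v$ with nondegenerate closed orbits. Define $W:X_R\times[0,t_1]\to\mathcal B$ by
$$W(q,\xi,t)=\big([\varphi^s q]_{0\le s\le t},\ \xi,\ T\xi\big).$$
Then $D\circ W\ge t+\frac34|\xi|^2-C$. For large $R$ and $t_1$, every boundary face except $\{t=0\}$ is mapped into $\mathcal B^+$. On that face, $W=\iota_0$. Thus
$$\langle\varpi,\iota_{0*}[X_R]\rangle=\pm\big\langle W^*\omega,[X_R\times[0,t_1]]\big\rangle .$$

The set $W^{-1}(X_\alpha)$ is the union of the circles $\gamma\times\{0\}\times\{m\}$ with $\gamma^r\in\alpha$. Along such a circle, the normal component of $dW$ is
$$(\dot q,\dot\xi,\dot t)\mapsto\big((d\varphi^m-1)\dot q+\dot t\,v,\ (T-1)\dot\xi\big).$$
With respect to $T_qY=\mathbb Rv\oplus\ker\theta$, we have $d\varphi^m=1\oplus P_\gamma^r$. So $W$ is transverse to $X_\alpha$.

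The fundamental class and the Thom class are both twisted by $o$, so each circle is canonically oriented. By the formula for $dW$, this orientation is $\operatorname{sg}(\gamma^r)$ times the flow orientation, up to a sign independent of $\gamma$. Finally, $W$ maps the circle to $\hat\gamma$. The evaluation is therefore $\pm\sum\operatorname{sg}(\gamma^r)\chi(\hat\gamma)=\pm\zeta(\alpha)$. ∎

The left side of Lemma 7 does not involve $v$. Taking $k=0$, $S=0$ and $\mathbb K=\mathbb Z$ shows that $\zeta(\alpha)$, and hence $i(\alpha)$, is independent of $v$.

## 5. Proofs of Theorem 1 and Corollary 2

By Sard's theorem, it suffices to treat a regular value $a$ of $f$ with
$$c_+(F_1)+m<a<c_-(F).$$
Choose $u\in H^\nu(\mathcal E,F^a;\mathbb K)$ lifting the Thom class. By Lemma 6, it is enough to prove that
$$u|_E\smile\pi^*\chi\ne0\quad\text{in }H^{\nu+1}(E,f^a;J). \tag{3}$$
Suppose that this product vanishes.

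**Step 1: a class relative to a sublevel set of $F_1$.** Pull $u$ and $F$ back to $M$, and consider the open sets
$$A=\{F<a\},\qquad M'=\pi^{-1}(\mathcal B'),\qquad M^+=\pi^{-1}(\mathcal B^+).$$
The complement of $M'$ is the submanifold $E\times\mathbb R^k$, of codimension $d$. Its relative Thom isomorphism
$$H^{\nu+1}(E,f^a;J)\cong H^{\nu+d+1}(M,A\cup M';J\otimes o)$$
sends the product in (3) to $\pm u\smile\pi^*\omega$. Hence $u\smile\pi^*\omega=0$.

Since the sets are open, cohomology relative to a union of two of them is computed by cochains that vanish on each of the two. Represent $u$ by a cocycle vanishing on $A$. Represent $\pi^*\varpi$ by a cocycle on $M'$ vanishing on $M^+$, and extend it to a cochain $\bar\varpi$ on $M$. Then $\delta(u\smile\bar\varpi)$ represents $\pm u\smile\pi^*\omega$. It therefore equals $\delta e$ for a cochain $e$ vanishing on $A$ and on $M'$. The cocycle $u\smile\bar\varpi-e$ defines a class
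$$z\in H^{\nu+d}(M,A\cup M^+;J\otimes o)$$
whose restriction to $(M',(A\cap M')\cup M^+)$ is $u\smile\pi^*\varpi$.

If $F\ge a$ and $D\circ\pi\le m$, then $F_1\ge a-m$. In other words,
$$F_1^{a-m}\subset A\cup M^+.$$
Since $a-m>c_+(F_1)$, it follows that $z$ evaluates to zero on the fundamental class of $F_1$.

**Step 2: direct evaluation.** Let
$$P=\{(q,p,\xi):p\in(T_q^*Y)^N,\ |p|\le R,\ |\xi|\le R\}.$$
In the vector bundle coordinates on $M$, define $\iota:P\to M$ by
$$w=-\frac{\varepsilon}{R}\,p^\sharp,\qquad \xi'=T\xi .$$
Fix $\varepsilon>0$ so small that polygons with $|w|\le\varepsilon$ satisfy $|\int\theta|<m$. Then $\iota(P)\subset M'$. Uniformly in $R$,
$$F\circ\iota=-\frac\varepsilon R|p|^2+O(1),\qquad D\circ\pi\circ\iota\ge\tfrac34|\xi|^2-O(1).$$

The map $\iota$ is fibrewise linear and parametrizes a disc bundle in a maximal negative subbundle of the quadratic form of $F_1$. So for large $R$ the following hold.

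- The class $\iota_*[P]$ is, up to sign, the fundamental class of $F_1$.
- The face $\{|p|=R\}$ is mapped into an arbitrarily low sublevel set of $F$. Up to sign, $\iota^*u$ is the Thom class of the disc bundle $P\to X_R$.
- The face $\{|\xi|=R\}$ is mapped into $M^+$, and $\pi\circ\iota$ restricts to $\iota_0$ on $\{p=0\}$.

Integration over the fibres of $P\to X_R$ and Lemma 7 now give
$$\langle z,\iota_*[P]\rangle=\langle\iota^*u\smile\iota^*\pi^*\varpi,[P]\rangle=\pm\langle\varpi,\iota_{0*}[X_R]\rangle=\pm\zeta(\alpha)\ne0 .$$
This contradicts Step 1, and proves (3) and Theorem 1. ∎

*Proof of Corollary 2.* After conjugating by a compactly supported Hamiltonian diffeomorphism, we may assume that $L_0$ is the zero section. For $\lambda>m/\mu(H)$, apply Lemma 5 and Theorem 1 with $\mathbb K=\mathbb Z$. The resulting orbits are nonconstant, so they lie in a fixed compact set. As $\lambda\downarrow m/\mu(H)$, a subsequence converges to an orbit in $\alpha$. ∎

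## 6. Cancelling closed orbits

The converse rests on the following statement.

**Proposition 8.** *Let $n\ge6$, and let $\mathcal S$ be a set of free homotopy classes on which $\theta$ takes the value $m>0$. If every root of every class in $\mathcal S$ has Fuller index zero, then some admissible vector field has no closed orbit in $\mathcal S$.*

Related results are due to Jezierski [Je], for periodic points of maps up to homotopy, and to Kelly [Ke], for fixed points of homeomorphisms up to isotopy. We need a version for smooth flows, which we prove by a Whitney disc argument.

**Lemma 9.** *Let $n\ge6$. Let $v$ be admissible, with all closed orbits of period at most $\tau$ nondegenerate. Let $\gamma_0,\gamma_1$ be freely homotopic simple closed orbits of period $\tau$, with signs $+1$ and $-1$. Then there is an admissible $v'$ whose closed orbits of period at most $\tau$ are nondegenerate and correspond bijectively to those of $v$ other than $\gamma_0,\gamma_1$, with the same classes and signs.*

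*Proof.* On the universal cover of $Y$, lift $\gamma_0$ and $\gamma_1$ to lines on which the same deck transformation $\beta$ acts as the time-$\tau$ flow. The flow identifies the cover with $\tilde\Sigma\times\mathbb R$, where $\tilde\Sigma$ is a level set of a primitive of $\theta$. So $\tilde\Sigma$ is connected and simply connected. The two lines meet it in fixed points of $\beta^{-1}\tilde\varphi^\tau$.

Projecting to $Y$, we obtain a leaf $\Sigma$ of $\ker\theta$, a diffeomorphism $\psi=\varphi^\tau|_\Sigma$, fixed points $x_j\in\gamma_j\cap\Sigma$, and a homotopy class of paths $c$ in $\Sigma$ from $x_0$ to $x_1$ with
$$\psi\circ c\simeq c\quad\text{in }\Sigma\text{, relative to the endpoints.} \tag{4}$$
The same argument gives (4) for every admissible field having $\gamma_0,\gamma_1$ as orbits. We give $\Sigma$ its leaf topology. It has dimension at least five.

**Step 0: modifying the flow.** Call a compact set $K\subset\Sigma$ *free* if $\varphi^tK\cap K=\emptyset$ for $0<t<\tau$. Any compact $K\subset\Sigma$ lies in finitely many plaques, so the times $t$ with $\varphi^tK\cap K\neq\emptyset$ form a closed discrete set. It follows that a free set has a free neighbourhood.

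Let $K$ be free, and let $h$ be a diffeomorphism of $\Sigma$ isotopic to the identity with support in the interior of $K$. Insert the isotopy in a thin flow box $\bigcup_{-\varepsilon\le t\le0}\varphi^tK$. This gives a new admissible field. Successive passages through the box are at least time $\tau$ apart. So the new closed orbits of period at most $\tau$ are the old ones that miss $K$, together with those through the fixed points of $h\psi$ in $K$.

**Step 1: local normal form.** The real $(n-1)\times(n-1)$ matrices without eigenvalue $0$ or $1$ form four components, distinguished by the signs of $\det A$ and $\det(1-A)$. Indeed, pairs of real eigenvalues can be moved between the three intervals of $\mathbb R\setminus\{0,1\}$ through the complex plane. So in a chart centred at $x_j$, there is a path $A_u$ of such matrices from $d\psi(x_j)$ to
$$\operatorname{diag}(\tfrac12,B_0)\quad(j=0),\qquad \operatorname{diag}(2,B_1)\quad(j=1), \tag{5}$$
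where $B_j=\frac12\operatorname{diag}(\pm1,1,\dots,1)$.

First make $\psi$ linear near $x_j$ by a $C^1$-small local change. On a smaller ball, replace it by $x\mapsto A_{u(|x|)}x$, where $u=1$ near $0$, $u=0$ near the boundary, and $|ru'(r)|$ is uniformly small. This map is a proper local diffeomorphism of $\mathbb R^{n-1}$, hence a diffeomorphism, and its only fixed point is $0$. Scaling $u$ gives an isotopy to the linear map.

The set $\{x_0,x_1\}$ is free. By Step 0, we may therefore assume that $\psi$ is given by (5) near $x_0$ and $x_1$. After a small Kupka–Smale perturbation away from these two hyperbolic orbits, we may also assume that all closed orbits of period at most $2\tau$ are nondegenerate.

**Step 2: an arc.** We use general position in the following form. Only countably many $\varphi^t$ with $0<|t|\le2\tau$ preserve $\Sigma$, and the others move it off itself. Each of the former has a discrete fixed set in $\Sigma$. Since $\dim\Sigma\ge5$, an embedded open cell of dimension at most two can be perturbed to miss these fixed points. It can then be perturbed to miss its own images under these maps, as well as the images of any given finite union of arcs. By exhaustion and Baire's theorem, the perturbation can be made by a diffeomorphism infinitely tangent to the identity along a given compact set disjoint from the cell.

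Fix a small $\delta>0$. Represent the class in (4) by an embedded arc $c:[0,1]\to\Sigma$ such that $c(s)=(s,0)$ in the chart at $x_0$ for $s\le\delta$, and $c(s)=(s-1,0)$ in the chart at $x_1$ for $s\ge1-2\delta$. Call these two pieces the *end segments*, and put the rest of $c$ in general position. We then have:

> (∗) If $x$ and $\varphi^tx$ both lie on $c$, with $0<t\le2\tau$, then $t\in\{\tau,2\tau\}$ and both points lie in the same end segment.

In particular, $\psi(c(s))\notin c$ for $\delta<s<1-\delta$.

**Step 3: a chart and a Whitney disc.** Choose tubular coordinates $(s,y)$ around $c$, with $c=[0,1]\times\{0\}$. Near the endpoints, take them to agree with the linear charts, up to translating $s$ and reflecting a $y$-coordinate.

For $s$ in a neighbourhood of $[0,\delta]\cup[1-\delta,1]$, we can write $\psi(c(s))=(g(s),\eta(s))$. Here $g(s)=s/2$ for $s\le\delta$, and $g(s)=2s-1$ for $s\ge1-\delta$. Extend $g$ and $\eta$ over $[0,1]$, within the chart, so that
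$$g'>0,\qquad g(s)<s\ \text{ on }(0,1),\qquad \eta(s)\neq0\ \text{ on }(\delta,1-\delta).$$

The embedded arcs $(g,\eta)$ and $\psi\circ c$ agree outside a compact subinterval of $(\delta,1-\delta)$. By (4), they are homotopic relative to the complement of that subinterval. A generic such homotopy is an isotopy whose moving part misses $c$. Extend it to an ambient isotopy supported away from $c$, and use it to change the chart. In the new chart,
$$\psi(s,0)=(g(s),\eta(s))\qquad\text{for all }s\in[0,1].$$

Put
$$\Delta=\{(g(s),u\,\eta(s)):s,u\in[0,1]\}.$$
This set is the union of $c\cup\psi c$ and an open 2-cell. Perturb the chart to put the cell in general position, keeping it fixed on $c\cup\psi c$ and near $x_0,x_1$. For $0<t\le\tau$, intersections of $\Delta$ with $\varphi^t\Delta$ then come only from $c\cup\psi c$. By (∗), $\Delta$ is free. Also by (∗), $\psi c\cap\psi^{-1}c\subset c$, so
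$$\Delta\cap\psi^{-1}\Delta=c. \tag{6}$$

The only fixed points of $\psi$ in $\Delta$ are thus $x_0$ and $x_1$. Choose a free neighbourhood $K$ of $\Delta$ inside the chart that contains no other fixed point. It meets no closed orbit of period at most $\tau$ other than $\gamma_0,\gamma_1$.

**Step 4: making the arc invariant.** For a small $\varepsilon\in(0,\delta/2)$, let $\Delta'=\Delta\cap\{\varepsilon\le s\le1-\varepsilon\}$. By (6), $\psi$ strictly decreases $s$ on $\Delta'\cap\psi^{-1}\Delta'$. By compactness, it does so on $U_1\cap\psi^{-1}U_1$ for a small neighbourhood $U_1\subset K$ of $\Delta'$, whose closure misses $x_0,x_1$. Consequently, if $h_1$ is supported in $U_1$ and preserves $s$, then $h_1\psi$ has no fixed point in $U_1$.

Let $\sigma_1\ge0$ be a cutoff supported in $U_1$ and equal to $1$ near $\Delta'$. Let $h_1$ be the time-one map of $-\sigma_1\,\eta(g^{-1}(s))\cdot\partial_y$, followed by the flow of $-\sigma_1\,y\cdot\partial_y$ for a long time. Put $\psi'=h_1\psi$.

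The first flow ensures that $\psi'(s,0)=(g(s),0)$. The second makes the normal derivative of $\psi'$ along $c$ as small as we wish where $g(s)\in[\varepsilon,1-\varepsilon]$. On the rest of $c$, this derivative has norm at most $\frac12$ by (5). Hence, on a thin product neighbourhood $U_2\subset K$ of $c$,
$$|y(\psi'(x))|\le\tfrac34|y(x)|. \tag{7}$$
By (5), the formula $\psi'(s,0)=(g(s),0)$ persists slightly beyond both ends of $[0,1]$, and there $g(s)>s$.

**Step 5: cancellation.** Choose $\sigma_2\ge0$, supported in $U_2$ and positive on $c$. Let $h_2$ be the flow of $\sigma_2\partial_s$ for a time so long that $h_2(c)\subset\{s>1\}$.

Since $h_2$ preserves $y$, (7) shows that a fixed point of $h_2\psi'$ in $U_2$ has $y=0$. If $s\in[0,1]$, the image of $(s,0)$ has first coordinate greater than $1$. If $s\notin[0,1]$, its first coordinate is at least $g(s)>s$. So there is no fixed point in $U_2$.

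Outside $U_2$, the maps $h_2\psi'$ and $\psi'$ have the same fixed points. Outside $U_1$, so do $\psi'$ and $\psi$. Therefore $h_2h_1\psi$ has no fixed point in $K$, and Step 0 gives the required field. ∎

*Proof of Proposition 8.* Let $\mathcal R$ be the set of all roots of classes in $\mathcal S$. Start with an admissible field whose closed orbits are nondegenerate. Suppose that it has a closed orbit in $\mathcal R$, and let $\tau=m/r$ be the least period of one.

Since $\mathcal R$ is closed under taking roots, all its orbits of period $\tau$ are simple. Since the Fuller indices vanish, each class contains equally many of these orbits of each sign. Cancel them in pairs by Lemma 9.

The new field has no closed orbit in $\mathcal R$ of period at most $\tau$. By compactness this persists under small perturbations, so we can again make all closed orbits nondegenerate. Each repetition strictly decreases the positive integer $r$, so the process terminates. ∎

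## 7. Proof of Theorem 3

We use a slow cutoff of a linear Hamiltonian, as in the torus example of [Xu]. Let $\sigma:\mathbb R\to[0,1]$ be compactly supported and equal to $1$ near $0$. For an admissible $v$, put
$$H^\varepsilon(q,p)=\sigma\big(\varepsilon\log(1+|p|^2)\big)\,\langle p,v(q)\rangle .$$
This Hamiltonian is autonomous and compactly supported, and $\mu(H^\varepsilon)=1$ for small $\varepsilon$.

**Lemma 10.** *Let $\mathcal S$ be a set of classes on which $\theta$ equals $m>0$. Suppose that, along a sequence $\varepsilon\to0$, the Hamiltonians $\lambda_\varepsilon H^\varepsilon$ have 1-periodic orbits in $\mathcal S$, where $0<\lambda_\varepsilon\le\lambda_0$. Then $m\le\lambda_0$, and $v$ has a closed orbit in $\mathcal S$.*

*Proof.* We have $\partial_pH^\varepsilon=\sigma v+O(\varepsilon)$ uniformly. So a subsequence of the projected orbits converges uniformly to a Lipschitz loop $q$ in a class of $\mathcal S$. This loop satisfies $\dot q=\lambda(t)v(q)$ almost everywhere, with $0\le\lambda(t)\le\lambda_0$. It is a reparametrized closed orbit of $v$, and $m=\int_0^1\lambda(t)\,dt\le\lambda_0$. ∎

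*Part (a).* If $0<\lambda_0<m$, Lemma 10 shows that $\lambda_0H^\varepsilon$ has no 1-periodic orbit in $\alpha$ for small $\varepsilon$. Hence $\mathsf c^{\rm aut}(\alpha)\ge m$. If $\zeta(\alpha)\neq0$, Corollary 2 gives $\mathsf c(\alpha)\le m$.

*Part (b).* Suppose that $\beta^r=\alpha$ and $i(\beta)\ne0$. If $H$ is autonomous and $\mu(H)\ge m$, Corollary 2 gives a 1-periodic orbit $x$ of $H/r$ in $\beta$. Then $x(rt)$ is a 1-periodic orbit of $H$ in $\alpha$.

If all roots have index zero and $n\ge6$, take $v$ from Proposition 8 with $\mathcal S=\{\alpha\}$. By Lemma 10, for every $\lambda_0>0$ and all sufficiently small $\varepsilon$, the Hamiltonian $\lambda_0H^\varepsilon$ has no 1-periodic orbit in $\alpha$.

*Part (c).* Sufficiency follows from Corollary 2. For necessity, let $\mathcal S$ be the set of classes $\alpha$ with $[\alpha]=b$. None is a proper power, since $b$ is primitive. If all have index zero, take $v$ from Proposition 8. By Lemma 10, for small $\varepsilon$ no $\lambda H^\varepsilon$ with $0<\lambda\le\theta(b)$ has a 1-periodic orbit in $b$. ∎

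## 8. Examples

**The number four is optimal.** On $T^*S^1$ with $\theta=dq$, choose $h(p)$ with $h'$ compactly supported, $h(1)-h(0)>m$, and $h'=m$ at exactly two points, both transverse. Add $\varepsilon\sigma(p)\cos2\pi(q-mt)$, where $\sigma$ is a cutoff equal to $1$ near those points. In the coordinate $q-mt$, the system near each of the two circles is a slow pendulum. For small $\varepsilon$, its four equilibria are the only 1-periodic orbits of degree $m$.

**An orbit forced by 2-torsion.** Let $Y$ be the Klein bottle, fibred over the circle, with $\pi_1=\langle a,t\mid tat^{-1}=a^{-1}\rangle$. Let $\alpha=t^2$. This element is central, so $Y_\alpha=Y$. Take the return map $x\mapsto-g(x)$, where $g$ is an odd orientation-preserving circle diffeomorphism with exactly one sink and one source. The two simple closed orbits have classes $t$ and $at$. Their squares lie in $\alpha$ and have opposite signs. Thus $i(\alpha)=0$, but $\zeta(\alpha)=[a]\ne0$ in $H_1(Y;\mathbb Z)=\mathbb Z\oplus\mathbb Z/2$. Corollary 2 applies, although the manifold is non-orientable, the class is a proper power, and the Fuller index vanishes.

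**Fibred hyperbolic 3-manifolds.** Let $Y$ be the mapping torus of an orientation-preserving pseudo-Anosov map $\psi$ of a closed oriented surface, with dilatation $\Lambda$. Let $\theta$ define the fibration. Each fixed point of $\psi^m$ is alone in its Nielsen class and has nonzero index, and free homotopy classes in $Y$ correspond to $\psi$-orbits of Nielsen classes [JG, Ji]. Hence $i(\alpha)\ne0$ for every class represented by a closed orbit of the suspension of $\psi$. The number of such classes with $\theta(\alpha)=m$ has exponential growth rate $\log\Lambda$.

Let $H\in\mathcal H$ satisfy $\mu(H)>0$, and let $N_j(H)$ be the number of free homotopy classes containing a $j$-periodic orbit of $H$. Applying Corollary 2 to $jH_{jt}$ gives
$$\liminf_{j\to\infty}\frac1j\log N_j(H)\ \ge\ \mu(H)\log\Lambda ,$$
whatever the support of $H$.
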